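\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{basass}[thm]{Basic Assumptions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Equations in Abelian Varieties by Path Lifting]{Solving Some Systems of Equations in Abelian Varieties by Path Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential-Algebraic Closedness, abelian varieties, path lifting}
\subjclass[2020]{03C65, 14K12, 14K20}

\begin{document}

\begin{abstract}
Gallinaro proved the \textit{Abelian Exponential-Algebraic Closedness Conjecture} for varieties of the form $L\times W$, where $W$ is a subvariety of a complex abelian variety and $L$ is a linear subspace of its Lie algebra. We give a short proof of this theorem, and of the Zariski-density of the solutions. We slide a translate of $L$ back to the origin and count: a ball of radius $R$ contains at least of the order of $R^{2\dim L}$ solutions at the start, and only $O(R^{2\dim L-1})$ of them can leave it. The proof uses no homology, no Hausdorff limits and no Ax--Schanuel theorem. Apart from textbook geometry, it needs only the uniform bound on the number of connected components in a bounded semianalytic family.
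\end{abstract}

\maketitle

\section{Introduction}

Zilber's \textit{Quasiminimality Conjecture} predicts that every subset of $\C$ definable from the field operations and the exponential function is countable or cocountable. His work \cite{Zil05} and that of Bays and Kirby \cite{BK18} reduce it to \textit{Exponential-Algebraic Closedness}, the statement that a system of polynomial and exponential equations has a complex solution unless there is an evident geometric obstruction. Bays and Kirby also treat the exponential maps of abelian varieties, for which the statement reads as follows.

\begin{conj}[{see \cite[Sections 8 and 9]{BK18}}]\label{conj}
If $A$ is a $g$-dimensional complex abelian variety, then every free and rotund subvariety of $\C^g\times A$ meets the graph of the exponential map $\exp_A:\C^g\to A$.
\end{conj}

We recall freeness and rotundity in Section \ref{eac}. The conjecture is known for varieties which project dominantly to $\C^g$ \cite{AKM}. Gallinaro \cite[Theorem 4.1]{Gal} proved it for products $L\times W$ with $L$ linear, removing a condition on $L$ from his earlier paper \cite{Gal21}. The corresponding result for the complex exponential is in \cite{Gal22}, which builds on \cite{Zil02}; see \cite{AG} for a survey.

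The purpose of this paper is to give a simpler proof of Gallinaro's theorem. Freeness is not needed, so we prove it in the following form.

\begin{thm*}[Theorem \ref{main}]
Let $A$ be a complex abelian variety of dimension $g$. Suppose that $L\leq\C^g$ is a linear subspace, that $W\subseteq A$ is a subvariety, and that $L\times W$ is rotund. Then every translate of $\exp_A(L)$ meets $W$. In particular, $L\times W$ meets the graph of $\exp_A$.
\end{thm*}

The proof in \cite{Gal}, the only earlier one we know in this generality, starts from Kirby's uniform Ax--Schanuel theorem \cite{K09}. It then intersects $W$ with the closure of $\exp_A(L)$, and shows that the intersection contains a cycle in the expected homology class. This step uses the Goresky--MacPherson intersection product, definable triangulation and trivialization, and definability of Hausdorff limits. Poincar\'e duality and integration over the cycle then give a point at which a density argument applies.

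We follow solutions along a path instead. One may assume that $n=\dim L$ equals the codimension of $W$. Some translate of $\exp_A(L)$ meets $W$ transversely, and by compactness of $A$ it does so at least $cR^{2n}$ times in a ball of radius $R$. Move this translate to $\exp_A(L)$ along a generic segment. Transversality fails only in real codimension two, so the intersection points move along disjoint arcs. If $\exp_A(L)$ missed $W$, all these arcs would have to leave the ball, but only $O(R^{2n-1})$ of them can cross its boundary.

Several of the ingredients have a history. Reading rotundity as a local condition on the map $(x,w)\mapsto w-\exp_A(x)$, and combining openness of this map with density of $\exp_A(L)$ in its closure, are ideas from \cite{K19,Gal21,Gal}. The statement of Lemma \ref{transverse} is known: it is obtained in \cite{Gal} from the Ax--Schanuel theorem, which goes back in this setting to \cite{Ax}. Our direct proof of it is a Gauss map argument of a classical kind, compare \cite{Ran,Deb}. Counting zeros in a large region up to a boundary error is familiar from the theory of almost periodic functions and exponential sums \cite{JT,Kho}. What we believe to be new is the path lifting argument of Section \ref{mainsection}, which replaces the whole homological part of \cite{Gal}.

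Section \ref{prelim} fixes notation and states the finiteness theorem that we use. Section \ref{eac} derives transversality from rotundity. Section \ref{mainsection} proves the main theorem, then recovers the Zariski-density statement of \cite{Gal} by the same method, and ends with an example.

\section{Geometric Preliminaries}\label{prelim}

\subsection{Notation and Conventions}

Throughout, $A=\C^g/\Lambda$ is an abelian variety and $\exp=\exp_A$ is the quotient map. Subvarieties are closed and irreducible unless we say otherwise. Topological terms refer to the Euclidean topology unless marked ``Zariski''. We write $LB\leq\C^g$ for the Lie algebra of an abelian subvariety $B$. There are only countably many such $B$, since $LB$ is spanned by elements of $\Lambda$.

We use translations to regard the tangent space $T_wW$ of a subvariety $W\subseteq A$ at a smooth point $w$ as a subspace of $\C^g$. Given a complex subspace $L\leq\C^g$, we call $w$ \textit{transverse to $L$} if $w$ is smooth and $T_wW+L=\C^g$. The transverse points form a Zariski-open subset of $W$, possibly empty.

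\subsection{Uniform Finiteness}

A subset of $\R^m$ is \textit{semianalytic} if, near each point of $\R^m$, it is a finite Boolean combination of sets $\{f>0\}$ with $f$ real analytic.

\begin{thm}[Gabrielov \cite{Gab}, see {\cite[Theorem 3.14]{BM}}]\label{finite}
For every bounded semianalytic set $S\subseteq\R^m\times\R^k$ there is an integer $N$ such that each fibre $S_z=\{y\in\R^k\mid (z,y)\in S\}$ has at most $N$ connected components.
\end{thm}

For model theorists, this is the usual consequence of cell decomposition \cite[Chapter 3]{vdD} in the o-minimal structure $\R_{\mathrm{an}}$.

\section{Abelian Exponential-Algebraic Closedness}\label{eac}

\subsection{Freeness and Rotundity}

For the varieties that concern us, the conditions in Conjecture \ref{conj} are the following.

\begin{defn}
Let $L\leq\C^g$ be a complex subspace and $W\subseteq A$ a subvariety. The variety $L\times W$ is \textit{rotund} if, for every abelian subvariety $B$ with quotient map $q:A\to A/B$,
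$$\dim dq(L)+\dim q(W)\geq\dim A/B.$$
It is \textit{free} if there is no abelian subvariety $B\neq A$ such that $L\subseteq LB$ or $W$ lies in a translate of $B$.
\end{defn}

Rotundity is unaffected by translating $W$. It also passes from $L\times W$ to $dq(L)\times q(W)$, because the quotients of $A/B$ by abelian subvarieties are such quotients of $A$.

\subsection{A Consequence of Rotundity}

\begin{lem}\label{transverse}
If $L\times W$ is rotund, then some point of $W$ is transverse to $L$.
\end{lem}

\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. For smooth $w\in W$ put $H_w=T_wW+L$. Let $h$ be the maximum of $\dim H_w$ and $U\subseteq W$ the Zariski-open set where it is attained. Suppose that $h<g$.

The differential of the projection $\exp^{-1}(U)\to\C^g/L$ at a point above $u\in U$ has image $H_u/L$. By the constant rank theorem, the projection is locally a submersion onto a submanifold whose tangent spaces are the $H_u/L$. Hence $H_u$ is locally constant along the fibres. These have dimension $\dim W+\dim L-h$, which is positive by rotundity for $B=0$. So for each $w\in U$ the Zariski-closed subset $\{u\in U\mid H_u=H_w\}$ of $U$ is infinite, and it contains a smooth irreducible locally closed curve $Y$.

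The sums of $m$ copies of $\overline Y-\overline Y$ form an increasing chain of subvarieties of $A$. For large $m$ they therefore equal a fixed abelian subvariety $B\neq0$. The map $Y^{2m}\to B$ given by the alternating sum is dominant, so its differential is surjective somewhere. Thus $LB$ is a sum of tangent lines $T_yY\subseteq H_y=H_w$, and $LB\subseteq H_w$.

We have shown that the countably many Zariski-closed subsets $\{w\in U\mid LB\subseteq H_w\}$, for $B\neq0$, cover $U$. One of them must equal $U$; fix the corresponding $B$ and let $q:A\to A/B$ be the quotient map. By induction, a generic point of $q(W)$ is transverse to $dq(L)$. By generic smoothness, $dq(T_wW)=T_{q(w)}q(W)$ for generic $w\in U$. So $H_w+LB=\C^g$ for generic $w\in U$. As $LB\subseteq H_w$, this contradicts $h<g$.
\end{proof}

\section{Abelian E.A.C. for Products $L\times W$}\label{mainsection}

We now turn to the main theorem.

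\begin{thm}\label{main}
Let $L\leq\C^g$ be a complex subspace and $W\subseteq A$ a subvariety such that $L\times W$ is rotund. Then $(a+\exp(L))\cap W\neq\varnothing$ for every $a\in A$.
\end{thm}

\begin{basass}\label{basic}
In the lemmas of this section we assume the following.
\begin{itemize}
\item[(1)] $L\leq\C^g$ has dimension $n$ and $W\subseteq A$ has dimension $g-n$.
\item[(2)] $W^\circ$ is a non-empty Zariski-open subset of $W$ consisting of points transverse to $L$. Thus $T_wW\oplus L=\C^g$ for all $w\in W^\circ$.
\item[(3)] $\Omega=W^\circ+\exp(L)$ is the set of all $a\in A$ such that $a+\exp(L)$ meets $W^\circ$.
\end{itemize}
\end{basass}

By (2), the map $W^\circ\times L\to A$, $(w,x)\mapsto w+\exp(x)$, is a local biholomorphism. In particular $\Omega$ is non-empty and open. We first show that one solution in $W^\circ$ gives many.

\begin{lem}\label{many}
For each $a\in\Omega$ there is $r>0$ such that every open ball of radius $r$ in $L$ contains a point $x$ with $a+\exp(x)\in W^\circ$.
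\end{lem}

\begin{proof}
Let $\T$ be the closure of $\exp(L)$, a compact subgroup of $A$. If $b\in a+\T$, then $b+\exp(L)$ is dense in $a+\T$, so it meets the open set $\Omega$, and so $b\in\Omega$. The compact set $a+\T$ is therefore covered by the increasing open sets $W^\circ+\exp\{x\in L\mid |x|<r\}$, and lies in one of them. For this $r$ and any $x_0\in L$, there is $x\in L$ with $|x|<r$ and $a+\exp(x_0-x)\in W^\circ$.
\end{proof}

The next lemma is the key step: when we move a translate of $\exp(L)$, its intersections with $W^\circ$ cannot all escape to infinity.

\begin{lem}\label{lift}
Let $a\in\Omega$ and $v\in\C^g$. If the set
$$\Gamma=\{(x,s)\in L\times[0,1]\mid a+\exp(x+sv)\in W^\circ\}$$
is closed, then $a+\exp(v)\in\Omega$.
\end{lem}

\begin{proof}
By transversality and the implicit function theorem, near each of its points $\Gamma$ is the graph of a continuous function $s\mapsto x(s)$. Hence two continuous functions on an interval, with graphs in $\Gamma$, coincide if they agree at one point. The connected components of $\Gamma$ are therefore the graphs of the maximal such functions, each defined on a relatively open subinterval of $[0,1]$. In particular, distinct points of $\Gamma$ with $s=0$ lie in distinct components.

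A bounded component is compact because $\Gamma$ is closed. Its interval is then all of $[0,1]$, and its point with $s=1$ shows that $a+\exp(v)\in\Omega$. So suppose that every component is unbounded. Since $\Gamma\neq\varnothing$, this forces $n\geq1$. Let $\nu(R)$ be the number of components which contain a point with $|x|<R$. We bound $\nu(R)$ for large $R$, with positive constants $c,C$ independent of $R$.

The ball of radius $R$ in $L\cong\R^{2n}$ contains at least $cR^{2n}$ disjoint balls of the radius $r$ given by Lemma \ref{many}. Each of these contains an $x$ with $(x,0)\in\Gamma$. Thus
$$\nu(R)\geq cR^{2n}.$$

For an upper bound, take a closed ball $K\subseteq\C^g$ with $\exp(K)=A$, and let
$$S=\{(z,x,s)\in K\times L\times[0,1]\mid |x|\leq1,\ \exp(z+x+sv)\in W^\circ\}.$$
This set is bounded, and it is semianalytic because $\exp^{-1}(W^\circ)$ is a difference of closed analytic subsets of $\C^g$. Let $N$ be given by Theorem \ref{finite} for its fibres $S_z$. For any $x_0\in L$, the part of $\Gamma$ where $|x-x_0|\leq1$ is a translate of $S_z$, where $z\in K$ satisfies $\exp(z)=a+\exp(x_0)$. So this part meets at most $N$ components of $\Gamma$. Now every component counted by $\nu(R)$ is connected and unbounded, so it contains a point with $|x|=R$. The sphere $|x|=R$ in $L$ can be covered by at most $CR^{2n-1}$ unit balls. Thus
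$$\nu(R)\leq NCR^{2n-1}.$$
The two bounds are incompatible for large $R$.
\end{proof}

It remains to choose the segment.

\begin{proof}[Proof of Theorem \ref{main}]
Translating $W$, we may assume that $a=0$. By Lemma \ref{transverse} there is a point $w\in W$ transverse to $L$. After replacing $L$ by a subspace of $L$ complementary to $T_wW$, the Basic Assumptions \ref{basic} hold with $W^\circ$ the set of all transverse points. Put $Z=W\smallsetminus W^\circ$, and suppose that $\exp(L)\cap W=\varnothing$.

The vectors $v\in\C^g$ such that $\exp(x+sv)\in Z$ for some $x\in L$ and $s>0$ form the image of the map
$$\exp^{-1}(Z)\times L\times(0,\infty)\to\C^g,\qquad (z,x,s)\mapsto (z-x)/s.$$
Its domain is a finite union of manifolds of real dimension at most
$$2(g-n-1)+2n+1=2g-1,$$
so its image has measure zero. Since $\Omega$ is non-empty and open, we can choose $v$ outside this image with $\exp(v)\in\Omega$.

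Then $\exp(x+sv)\notin Z$ for all $x\in L$ and $s\in[0,1]$: for $s>0$ by the choice of $v$, and for $s=0$ because $\exp(L)$ misses $W$. So for the point $\exp(v)$ and the vector $-v$, the set $\Gamma$ of Lemma \ref{lift} is unchanged if we replace $W^\circ$ by $W$ in its definition. It is therefore closed, and the lemma gives $0\in\Omega$. This means that $\exp(L)$ meets $W$, a contradiction.
\end{proof}

\begin{rem}
Rotundity is also necessary in Theorem \ref{main}. If it fails for $B$, then the image of $W+\exp(L)$ in $A/B$ has measure zero.
\end{rem}

Gallinaro goes on to show that for free varieties the solutions are Zariski-dense in $W$ \cite[Section 4]{Gal}. This follows from Lemma \ref{lift} as well. Like the argument there, ours alternates between taking closures and taking complex spans, which we do in one step by means of a stabilizer.

\begin{lem}\label{line}
Let $a\in A$ and $v\in\C^g$. The open set $P=\{t\in\C\mid a+\exp(tv)\in\Omega\}$ is empty or has countable complement.
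\end{lem}

\begin{proof}
Let $X$ and $X^\circ$ be the preimages of $W$ and $W^\circ$ under the map $L\times\C\to A$, $(x,t)\mapsto a+\exp(x+tv)$. Both $X$ and $X\smallsetminus X^\circ$ are closed analytic sets, and $X^\circ$ is a smooth complex curve by the implicit function theorem. The closure $\overline{X^\circ}$ is the union of those irreducible components of $X$ which meet $X^\circ$ (see \cite[\S5]{Chi}). There are countably many of these. Each is a curve, and so meets $X\smallsetminus X^\circ$ in a discrete set. Hence the set $\Sigma\subseteq\C$ of $t$-coordinates of points of $\overline{X^\circ}\smallsetminus X^\circ$ is countable.

Suppose that $P\neq\varnothing$ and let $t_1\notin\Sigma$. Only countably many real lines through $t_1$ meet $\Sigma$, so there is $t_0\in P$ such that the segment $[t_0,t_1]$ avoids $\Sigma$. Over this segment $X^\circ$ agrees with the closed set $\overline{X^\circ}$. Lemma \ref{lift}, for the point $a+\exp(t_0v)$ and the vector $(t_1-t_0)v$, now gives $t_1\in P$.
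\end{proof}

\begin{thm}\label{dense}
Suppose that $L\times W$ is rotund and that $L\not\subseteq LB$ for every abelian subvariety $B\neq A$, as is the case when $L\times W$ is also free. Then $\exp(L)\cap W$ is Zariski-dense in $W$.
\end{thm}

\begin{proof}
The Zariski closure of $\exp(L)$ is an abelian subvariety whose Lie algebra contains $L$, so it is $A$. This settles the case $W=A$. Otherwise, take $w\in W$ transverse to $L$, and note that $L\not\subseteq T_wW$. As $L$ is not a countable union of proper subspaces, some $l\in L$ lies neither in $T_wW$ nor in any $LB$ with $B\neq A$. Replace $L$ by a subspace of $L$ which contains $l$ and is complementary to $T_wW$. It still lies in no $LB$ with $B\neq A$. The Basic Assumptions \ref{basic} now hold for any non-empty Zariski-open set $W^\circ$ of transverse points, and it suffices to show that $\Omega=A$ for each such choice.

Let $E=A\smallsetminus\Omega$. The stabilizer $G=\{b\in A\mid E+b=E\}$ is a closed subgroup containing $\exp(L)$. Let $v$ lie in the Lie algebra of $G$, and let $a\in E$. Then $a+\exp(tv)\in E$ for all real $t$, hence for all complex $t$ by Lemma \ref{line}. So the Lie algebra of $G$ is a complex subspace, and the identity component of $G$ is an abelian subvariety. Its Lie algebra contains $L$, so $G=A$. Since $E\neq A$, it follows that $E=\varnothing$.
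\end{proof}

\subsection{An Example}

We revisit the example of \cite[Section 4.1]{Gal}. Let $\wp_1$ and $\wp_2$ be the Weierstrass functions of $\Lambda_1=\Z+i\sqrt2\,\Z$ and $\Lambda_2=\Z+i\sqrt5\,\Z$. For a non-constant polynomial $F$, consider the equation
$$F(\wp_1(z),\wp_2(z))=0.$$
Take $A=\C/\Lambda_1\times\C/\Lambda_2$ and let $L\leq\C^2$ be the diagonal. Let $W$ be an irreducible component of the closure of the curve $F(\wp_1(z_1),\wp_2(z_2))=0$ in $A$. Since $\Lambda_1\cap\Lambda_2=\Z$ has rank one, $L$ is not the Lie algebra of an elliptic curve in $A$. So $L$ surjects onto $\C^2/LB$ for every $B\neq0$, and the hypotheses of Theorem \ref{dense} hold.

Let $W^\circ$ be the set of transverse points of $W$ at which $\wp_1$ and $\wp_2$ are both finite. By Theorem \ref{dense}, $\exp(L)$ meets $W^\circ$. By Lemma \ref{many}, the equation then has a solution in every disc of sufficiently large radius.

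The count behind this is easy to picture. For a suitable $u\in\C$, the equation $F(\wp_1(z),\wp_2(z+u))=0$ has at least $cR^2$ solutions with $|z|<R$. As $u$ slides to $0$ along a generic segment, only $O(R)$ of them can cross the circle $|z|=R$.

\end{document}
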